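\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\bA}{\mathbf A}
\newcommand{\ii}{\mathrm i}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}
\title{The moduli spaces of hyperelliptic $d$-osculating covers and their degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\hd{1.1.} Since \cite{AMM} and \cite{Kr}, the search for doubly periodic finite-gap solutions of soliton equations has been a problem about covers of an elliptic curve $X=\C/L$. Let $z$ be the coordinate of $X$, $\zeta$ the Weierstrass function and $\omega_0=0,\omega_1,\omega_2,\omega_3$ the half-periods. We consider hyperelliptic curves $\Gamma$, equipped with an odd projection $\pi:\Gamma\to X$ and an odd rational function $\kappa$, such that $k=\kappa+\zeta(z)$ has poles only at the marked points. There are two cases.

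\medskip
The \textbf{KdV case} (K). The pole is a Weierstrass point over $\omega_0$ and has order $2d-1$. When $d$ is at most the arithmetic genus, $\pi$ is a \emph{hyperelliptic $d$-osculating cover}, and the associated KdV solutions are $L$-periodic in the $d$-th flow (\cite{T1}, 2.6 and 4.5).

\medskip
The \textbf{NL Schr\"odinger and Toda case} (N). There are two conjugate poles of order $d$, over points $\pm a\in X$ with $2a\ne0$. For $d=1$ this is the situation of \cite{T1}, 2.9.

\medskip
Treibich \cite{T1} attaches to a hyperelliptic $d$-osculating cover its degree $n$, its ramification index $\rho$ at the marked point and a type $\gamma\in\mathbb N^4$, and introduces the moduli space $MH_X(n,d,\rho,1,\gamma)$. Write $\gamma^{(j)}=\sum_i\gamma_i^j$. His main theorem (\cite{T1}, 6.8 and 6.9) says that this space has dimension $d-1$ and a smooth generic member of genus $g=\frac12(\gamma^{(1)}-1)$, provided that $\rho=1$, that $\gamma$ belongs to one of a few explicit series, and that
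\[
\widetilde g:=\tfrac14\big((2d-1)(2n-2)+3-\gamma^{(2)}\big)
\]
vanishes. The covers correspond to rational curves of arithmetic genus $\widetilde g$ in a rational surface, and for $\widetilde g=0$ such curves fill out a linear system. Further constructions of $(d-1)$-dimensional families are given in \cite{T2}, and polynomial equations in \cite{T3}; see \cite{FT} for $d=2$. For $d=1$ the moduli spaces are finite \cite{TV}. Their cardinality for general $X$ is known when $\widetilde g\le2$ \cite{T4}, and the related count of potentials has been extended to every $X$ in \cite{CWW}.

We remove the restrictions on $n$ and $\gamma$, and compute the degree of the moduli space as well as its dimension. For $\rho=1$ and $d\geq2$, the polar part of $k$ is a point of $\C^*\times\C^{d-2}$. We prove that, for every $X$, the moduli space (with suitable singular covers included) is a reduced, finite and flat cover of $\C^*\times\C^{d-2}$, whose general fibre consists of smooth curves of genus $g$. To give its degree $N(n,d,\gamma)$, put
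\[
\psi_j(t)=1+\frac{xx'(t+t^3)+(x^2+x'^2)t^2}{(1-t^2)^2},\qquad \Pi(t)=\prod_{j\ge1}\psi_j(q^jt),
\]
where $(x,x')=(x_0,x_1)$ for $j$ even and $(x_2,x_3)$ for $j$ odd, and each $\psi_j$ is expanded in powers of its argument. Define
\begin{equation}\label{AB}
A_0=\frac{x_0+x_1}2\,\Pi(1)+\frac{x_0-x_1}2\,\Pi(-1),\qquad B=[t^0]\,\psi_0(t^{-1})\Pi(t)\Pi(t^{-1}).
\end{equation}
Let $A_i$ be obtained from $A_0$ by the double transposition of indices exchanging $0$ and $i$, and let $\bA=(A_0,\dots,A_3)$. The identity
\begin{equation}\label{inv}
A_0-x_0=\sum_{e\ge0}(-1)^eH_e(\bA)B^{-e-1}
\end{equation}
determines forms $H_e$ of degree $2e+3$ in four variables, with coefficients in $\mathbb Q[[q]]$. Our formula is
\[
\sum_{n,\gamma}N(n,d,\gamma)\,x^\gamma q^n=\sum_{e=0}^{d-2}\binom{d-2}{e}H_e(\bA)B^{d-2-e}.
\]
The main theorem (\textbf{6.3.}) gives the corresponding statement for every ramification index prime to the order of the pole, in both cases (K) and (N). Without coprimality, finiteness fails (\textbf{6.5.}).

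\hd{1.2.} The article is organized as follows.
\begin{enumerate}
\item In section \textbf{2} we express the osculating condition as a congruence of polynomials and define the moduli schemes.
\item In section \textbf{3} we prove that they are finite and flat over the space of polar parts (\textbf{3.5.}). The same estimate shows that the degree is a polynomial in $d$, down to $d=1$ (\textbf{3.6.}).
\item In section \textbf{4} we let $X$ degenerate, and find that the series (\ref{AB}) count the covers of order one.
\item In section \textbf{5} we let the polar part tend to infinity. Each cover breaks into a curve of $X\times\PP^1$ and several covers of order one (\textbf{5.3.}). This expresses the degree through the degrees of certain Hurwitz spaces.
\item In section \textbf{6} we compute the latter. For $\rho=1$, it suffices to evaluate the polynomial at $d=1$, which gives (\ref{inv}). The other values of $\rho$ follow by Lagrange inversion.
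\end{enumerate}

\section{Hyperelliptic covers and their polar parts}

\hd{2.1.} Let $\eta:\C\to\C$ be the $\mathbb R$-linear map such that $\zeta(z+\ell)=\zeta(z)+\eta(\ell)$ for $\ell\in L$. The group
\[
G=\C^2/\{(\ell,\eta(\ell)):\ell\in L\},\qquad\text{with coordinates }(z,k),
\]
is the complement of the section $C_o$ in the ruled surface $S\to X$ of \cite{TV} and \cite{T1}. Along $C_o$ we have local coordinates $(z,1/k)$, so that $dk\wedge dz$ has a double pole there. The involution $-1$ of $G$ has one fixed point $r_i$ over each $\omega_i$. By Legendre's relation, the functions
\[
u=k-\eta(z),\qquad \mu_\ell=\exp\big(\ell k-\eta(\ell)z\big)\quad(\ell\in L)
\]
are well defined on $G$ (the $\mu_\ell$ go back to \cite{Kr}), and $|\mu_\ell|=\exp\operatorname{Re}(\ell u)$. A basis of $L$ thus gives a biholomorphism $G\simeq(\C^*)^2$. In particular $u$ is proper and pluriharmonic, and $G$ contains no compact curve. We shall also use the odd functions $\zeta_i(z)=\zeta(z-\omega_i)+\eta(\omega_i)$.

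Put $\alpha=2$ and $a=\omega_0$ in case (K), and $\alpha=1$ in case (N). Choose an even function $\xi$ of degree two on $X$ with $\xi\sim(z-a)^{-\alpha}$ at $a$, and put $c_i=\xi(\omega_i)$. The $c_i$ are distinct, and finite except for $c_0=\infty$ in case (K). As $(X,a,\xi)$ varies, $(c_i)$ runs through the smooth connected variety $\mathcal T$ of all such quadruples.

\hd{Definition 2.2.} \emph{For $n\ge\rho\ge1$ and $\gamma\in\mathbb N^4$, let $\cH=\cH^\rho(n,\gamma)$ be the affine scheme of tuples of monic polynomials $D,U_i,W_i\in\C[E]$ $(i=0,\dots,3)$, with $\deg D=n-\rho$ and $\deg U_i=\gamma_i$, such that the polynomials $P_i=U_iW_i^2$ satisfy:}
\begin{enumerate}
\item \emph{$P_1$ has degree $n$ and is prime to $D$;}
\item \emph{$P_i=P_1+(c_1-c_i)D$ if $c_i\neq\infty$, and $P_0=D$ if $c_0=\infty$;}
\item \emph{$f:=c_1+P_1/D$ has the form $E^\rho(1+O(E^{-2}))$ at infinity.}
\end{enumerate}
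\emph{We put $w=2\rho/\alpha$ and define the integer $e$ by $\gamma^{(1)}=w+2e+2$.}

\medskip
Let $R=\prod U_i$, and let $\Gamma$ be the curve $y^2=R(E)$, completed smoothly at infinity. We have $(d\xi/dz)^2=C^2\prod_{c_i\ne\infty}(\xi-c_i)$ for a constant $C$. Hence the formulas $\xi=f$ and $d\xi/dz=Cy\prod W_i/D^2$ define an odd morphism $\pi:\Gamma\to X$ of degree $n$. Exactly $\gamma_i$ roots of $R$ lie over $\omega_i$. Conversely, the odd regular functions on $y^2=R$ are the multiples of $y$ by regular functions of $E$. It follows that every odd cover sending the points at infinity to $\pm a$ arises in this way, with $E$ unique up to a $\rho$-th root of unity. Each $W_i$ divides the Wronskian of $P_1$ and $D$, so that
\[
P_1'D-P_1D'=\rho\,P\prod W_i,\qquad dz=\frac{\rho}{C}\,\frac{P\,dE}{y},
\]
with $P$ monic of degree $e$. We call the roots of $P$ the \emph{free} critical points of $f$.

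\hd{Lemma 2.3.} \emph{The scheme $\cH$ is a local complete intersection of pure dimension $e$. At a general point of any component, the free critical values are in general position and $R$ has simple roots.}

\hd{Proof.} The number of unknowns exceeds the number of equations by $e$. On the other hand, $f$ has at most $e$ critical values outside $\{c_i,\infty\}$. By Riemann's existence theorem they determine the point of $\cH$ up to finitely many choices. This gives the dimension and the general position. Finally, a multiple root of $U_i$ would be a root of $P$ lying over $c_i$. $\blacksquare$

\medskip
A \emph{lift} of $\pi$ is an odd morphism $\iota=(z,k)$ from the affine part of $\Gamma$ to $G$, lying over $\pi$. Giving a lift amounts to giving the function $\kappa=k-\zeta(z)$ of \textbf{1.1.}

\hd{Proposition 2.4.} \emph{There is a unique polynomial $h$ of degree less than $e$ with $P_i'\equiv hP_i\pmod P$ for all $i$, and its coefficients are regular on $\cH$. The lifts of $\pi$ correspond bijectively to the polynomials $\Phi\equiv h\pmod P$, through the formula, valid for each $i$,}
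\begin{equation}\label{lift}
k\,dz=\zeta_i(z)\,dz+\tfrac12\big(\Phi-P_i'/P_i\big)\,dE.
\end{equation}

\hd{Proof.} If $VP_1+V_1D=1$, the remainder of $VP_1'+V_1D'$ modulo $P$ has the required property, and no other remainder does. Comparing the poles of even differentials on $X$ gives $2(\zeta_i-\zeta_j)dz=d\log(P_i/P_j)$. So every odd rational map to $G$ over $\pi$ has the form (\ref{lift}), with $\Phi\in\C(E)$ independent of $i$. Where $P_i\ne0$, the function $k-\zeta_i(z)$ is a fibre coordinate of $G$, and it equals a constant times $y(\Phi-P_i'/P_i)/P$. It is regular exactly when $\Phi$ is regular and congruent to $h$ modulo $P$. $\blacksquare$

\hd{Definition 2.5.} \emph{For $\delta\ge1$ let $\cB_\delta\simeq\C^*\times\C^{\delta-1}$ be the space of polynomials of degree exactly $\delta-1$, and let $\cB_0=\{0\}$. Put $v=f^{1/\rho}=E+O(E^{-1})$. For $b\in\cB_\delta$, let $\Phi_b$ be the polynomial part of $b(v)v'$. We define the scheme}
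\[
\cM=\cM^{\rho,\delta}(n,\gamma)=\{(\pi,b)\in\cH\times\cB_\delta:\ \Phi_b\equiv h\!\!\pmod P\},
\]
\emph{and call $\cM\to\cB_\delta$ the polar morphism. A point of $\cM$ is regular if $R$ has simple roots and the lift is an immersion.}

\medskip
Thus $\cM$ parametrizes the lifts such that, at infinity,
\begin{equation}\label{polar}
k\,dz=\tfrac12\,b(v)\,dv+O(dv/v).
\end{equation}

\hd{Remark 2.6.}
(1) In case (N) the poles of $k$ have order $d=\rho+\delta$. In case (K) with $\rho$ odd, the pole has order $2d-1=\rho+2\delta$. The inequality $d\le g$ then means $\delta\le e$. It forces $\Phi_b=h$, so that the lift is the one with the smallest pole and $d$ is the osculating order (\cite{T1}, 2.6). Case (K) with $\rho$ even, where two marked points lie over $\omega_0$, is also allowed in what follows.

(2) In linear coordinates centred at $r_i$, a lift is locally $(y\varphi,y\chi)$, with $\varphi,\chi$ functions of $E$. The type in the sense of \cite{T1} is the vector $\gamma'$ of multiplicities of $\iota_*\Gamma$ at the $r_i$. So $\gamma'_i-\gamma_i$ is twice the number of common zeros of $\varphi$ and $\chi$. Multiplying $y$ by the common factors gives a point of $\cM^{\rho,\delta}(n,\gamma')$ with the same $b$. If $\gamma'\neq\gamma$, that point is not regular.

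\section{Finiteness of the polar morphism}

From now on $\gcd(\rho,\delta)=1$. In particular $\rho=1$ if $\delta=0$.

\hd{Lemma 3.1.} \emph{Consider a lift, and a closed disc $\Delta$ of the $E$-plane whose boundary lifts to a loop of $\Gamma$. Assume that $dz$ has zero period on this loop, and that $u$ maps it into an open half-plane bounded by a line through $0$. Then $R$ has no root in $\Delta$.}

\hd{Proof.} The directions of $L$ are dense, so $|\mu_\ell|>1$ on the loop for some $\ell$. The period of $dk$ vanishes with that of $dz$, so $\mu_\ell$ has winding number zero. Hence $(\mu_\ell-\mu_\ell^{-1})^2=\mu_\ell^2(1-\mu_\ell^{-2})^2$, which is a holomorphic function of $E$, has no zero in $\Delta$. But it vanishes at every root of $R$. $\blacksquare$

\hd{3.2.} Let $\mathbb A$ be the affine space of the coefficients of $U_i,W_i$, and of $D$ in case (N). Let $\mathbb A'\to\mathbb A$ be the finite flat cover, of degree $r$, given by their ordered roots. The \emph{degree} of a subvariety of $\mathbb A$ will be the degree of its pull-back to $\mathbb A'$, divided by $r$. Let $\cH'$ be the pull-back of $\cH$, and let $\PP$ be the projective completion of $\mathbb A'$, with additional coordinate $\epsilon$.

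A vector $(\text{roots},\epsilon)$ with $\epsilon\ne0$ describes a cover in a rescaled coordinate, $\epsilon$ times the old one, which we still call $E$. In that coordinate put
\[
\widetilde f=\epsilon^\rho f=\epsilon^\rho c_1+P_1/D,\qquad \widetilde v=\widetilde f^{\,1/\rho}.
\]
Let $\widetilde\Phi$ be the polynomial part of $\epsilon^{\delta-1}b(\widetilde v/\epsilon)\widetilde v'$, and $[\widetilde\Phi]$ its remainder modulo $P$. The coefficients of $P$, $\widetilde\Phi$ and $[\widetilde\Phi]$ are polynomials in the homogeneous coordinates. The coefficient of $E^i$ has degree $\delta-1-i$ in $[\widetilde\Phi]$, and degree $-1-i$ in $h$. So $h$ is a section over $\cH'$ of $\mathcal E=\bigoplus_{i=1}^eO(-i)$, and
\[
\mathbf s=\big([\widetilde\Phi],\epsilon^\delta\big)
\]
is a section of $(\mathcal E\oplus O)(\delta)$ over the closure of $\cH'$. The fibre of $\cM$ over $b$ has equation $\mathbf s=\epsilon^\delta(h,1)$.

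\hd{Proposition 3.3.} \emph{Take a convergent sequence in $\mathcal T\times\cB_\delta$, and points of the corresponding schemes $\cH'$, represented by vectors with a non-zero limit. Assume that $t_j(h_j,1)$ tends to the value of $\mathbf s$ at the limit, for some scalars $t_j$. Then the limit belongs to $\cH'$.}

\hd{Proof.} Symbols without the index $j$ refer to the limit. We may assume $t_j\ne0$. The polynomials $\Psi_j=\widetilde\Phi_j-[\widetilde\Phi_j]+t_jh_j$ tend to $\widetilde\Phi$, and $\Psi_j/t_j$ defines a lift $(z_j,k_j)$ by \textbf{2.4.}

Suppose first that $\epsilon\neq0$. Then $\Psi_j/t_j$ converges. By (\ref{lift}) the functions $u_j$ are uniformly bounded on any large circle, hence inside it. The induced maps from the $E$-plane to $G/\pm1\simeq(\C^*)^2/\pm1$ therefore form a normal family. Hence $f_j$ converges uniformly on $\PP^1$, the limit has degree $n$, and $P_1$ is prime to $D$.

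Suppose now that $\epsilon=0$. We show that all the roots vanish, which is absurd. Outside a finite subset of the $E$-plane, $f_j$ tends to $\infty$ locally uniformly. Thus, on a suitable sheet and along a subsequence, $\epsilon_j^{-\rho/\alpha}(z_j-a)$ tends to $Z=\widetilde f^{-1/\alpha}$. By (\ref{lift}) with $i=1$, both $t_j\epsilon_j^{\rho/\alpha}k_j$ and $t_j\epsilon_j^{\rho/\alpha}u_j$ tend to the function $K$ given by
\[
K\,dZ=\tfrac12\widetilde\Phi\,dE\quad(\delta\ge1),\qquad K\,dZ=-\tfrac12\,d\log P_1\quad(\delta=0).
\]
By the maximum principle for $u_j$, the rational function $K^2$ is a polynomial. If $K(E_1)\neq0$, then \textbf{3.1.} applies to a small disc around $E_1$. So $z_j-a$ is holomorphic on that disc and tends to $0$ uniformly, whence $P_1(E_1)\ne0$. \emph{Every root of $P_1$ is therefore a zero of $K$.}

If $\delta=0$, then $\rho=1$, and $K^\alpha$ is a polynomial of degree one, with root $E_1$ say. Hence $P_1=(E-E_1)^n$, and integrating $dZ$ gives $\widetilde f=E-E_1$. The normalization \textbf{2.2.}(3) gives $E_1=0$.

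If $\delta\geq1$, the rational function $KZ$ is a polynomial, since it equals $K\,dZ/d\log Z$, which is finite at the poles of $Z$. At infinity $K\,dZ=c\,\widetilde v^{\,\delta-1}d\widetilde v+O(dE/E)$ with $c\neq0$, so $KZ=-\frac\alpha\rho c\,\widetilde v^{\,\delta}+O(1)$. The polynomial differential $d(KZ)+\frac{\alpha\delta}{\rho}K\,dZ$ is then $O(dE/E)$, hence zero. This means that $KZ$ is proportional to $\widetilde v^{\,\delta}$. As $\widetilde v^{\,\rho}$ is rational and $\gcd(\rho,\delta)=1$, the function $\widetilde v$ is rational, and has no finite pole. So $\widetilde v=E$, and $K$ vanishes only at $0$.

In both cases $P_1=E^n$ and $D=E^{n-\rho}$. Since $\epsilon=0$, each $P_i$ equals $P_1$ or $D$, and all the roots vanish. $\blacksquare$

\medskip
The next lemma is the usual normal sheaf argument for Severi varieties, written with the help of the form $dk\wedge dz$.

\hd{Lemma 3.4.} \emph{A regular point of $\cM$ is a reduced isolated point of its fibre. If $\delta\geq1$, the general point of any component dominating $\cB_\delta$ is regular. The same holds for odd maps to $X\times\C$, instead of $G$, satisfying} (\ref{polar}).

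\hd{Proof.} To a first order deformation, denoted by a dot, attach the even differential $\beta=\dot k\,dz-\dot z\,dk$. It does not depend on which local coordinate of $\Gamma$ is kept fixed. Near a root of $R$, writing the lift as $(y\varphi,y\chi)$ and keeping $E$ fixed,
\begin{equation}\label{beta}
\beta=\tfrac12\dot R\,(\chi\,d\varphi-\varphi\,d\chi)+\tfrac12(\dot\chi\varphi-\dot\varphi\chi)\,dR+R\,(\dot\chi\,d\varphi-\dot\varphi\,d\chi).
\end{equation}
So $\beta/dE$ is a polynomial. Keeping $v$ fixed near infinity gives $\beta=\frac12\dot b(v)dv+O(dv/v)$.

If $\dot b=0$, then $\beta=0$. Hence $(\dot z,\dot k)=\vartheta\cdot(dz,dk)/dE$, where $\vartheta=\dot f/f'$ vanishes at infinity. At a regular point $\vartheta$ has no finite pole. This is clear away from the roots of $R$, and at a root one of $R\varphi^2$, $R\chi^2$ is a local coordinate of the $E$-line. So $\vartheta=0$. Then neither $f$ nor the roots of $R$ move, and the tangent vector is zero.

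Through a general point of a dominating component there is a holomorphic arc with $\dot b=1$, along which the multiplicities of the roots of $R$ are constant. Then $\beta=\frac12dE$. But $\beta/dE$ vanishes wherever $\iota$ fails to be an immersion; at a simple root of $R$ this follows from (\ref{beta}), as $\varphi=\chi=0$ there. It also vanishes at a multiple root, where $R=R'=\dot R=0$. So the point is regular. $\blacksquare$

\hd{Theorem 3.5.} \emph{For every $(X,a)$ the polar morphism is finite and flat, of a degree $N^{\rho,\delta}(n,\gamma)\geq0$ independent of $(X,a)$. If $\delta\ge1$, then $\cM$ is a reduced local complete intersection of pure dimension $\delta$, and its general fibre consists of $N^{\rho,\delta}(n,\gamma)$ regular points, all of type $\gamma$ in the sense of} \cite{T1}.

\hd{Proof.} Let the $c_i$ vary. The total space is affine, and it is proper over $\mathcal T\times\cB_\delta$ by \textbf{3.3.} with $t_j=\epsilon_j^\delta$. So it is finite. It is cut out, in a smooth family, by as many equations as the relative dimension. Hence it is a local complete intersection, and flat. By \textbf{3.4.} the general fibre consists of reduced regular points, so the Cohen--Macaulay scheme $\cM$ is reduced. Since this holds for all types, \textbf{2.6.}(2) gives the last assertion. $\blacksquare$

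\hd{Corollary 3.6.} \emph{For fixed $(n,\gamma)$, the number $N^{1,\delta}(n,\gamma)$ is a polynomial function of $\delta\ge0$, of degree at most $e$.}

\hd{Proof.} Let $\widehat\cH$ be the closure of the graph of $[h:1]$ in the bundle of lines of $\mathcal E\oplus O$ over $\PP$, and let $\mathcal Q$ be the universal quotient bundle, of rank $e$. The image of $\mathbf s$ in $\mathcal Q(\delta)$ vanishes where $\mathbf s$ belongs to the tautological line. By \textbf{3.3.} this happens only on $\cH'$, and there the zero scheme is the pull-back of the fibre of $\cM$. As $\cH'$ is Cohen--Macaulay, $rN^{1,\delta}(n,\gamma)=\int_{\widehat\cH}c_e(\mathcal Q(\delta))$ (\cite{Fu}, Proposition 14.1). Neither $\widehat\cH$ nor $\mathcal Q$ depends on $\delta$. $\blacksquare$

\section{The covers of osculating order one}

\hd{4.1.} In this section $(\rho,\delta)=(1,0)$, so that $k$ has simple poles. By \textbf{3.5.} we may choose the elliptic curve. Take $L=2\pi\ii\Z+2T\Z$ with $T$ real and large, $(\omega_1,\omega_2,\omega_3)=(\pi\ii,T,T+\pi\ii)$, and $a=T/2$ in case (N). For this section only, replace $k$ by a linear combination of $k$ and $z$, and $u$ by a constant multiple, so that
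\[
G=\C^2/\langle(2\pi\ii,0),(2T,2)\rangle,\qquad u=k-\operatorname{Re}z/T.
\]
The fixed points are given by $k=j\in\Z$ and $e^z=\pm e^{jT}$. On a cover of degree $n$, the form $d(u\,dz)=\frac1{2T}dz\wedge d\bar z$ has total mass $4\pi n$. By Stokes' theorem, the residues of $k\,dz$ at infinity add up to $2n$.

\hd{Proposition 4.2.} \emph{The series $\sum N^{1,0}(n,\gamma)x^\gamma q^n$ equals $A_0-x_0$ in case} (K) \emph{and $B-1$ in case} (N). \emph{For given $n$ and general $(X,a)$, all points of the schemes $\cM^{1,0}(n,\gamma)$ are regular, and only Weierstrass points are sent to the $r_i$.}

\hd{Proof.} (1) \emph{Curves with small gaps.} We use the classical expansions near a nodal curve (cf. \cite{Fa}, Ch.~III). Fix a finite set $J$ of integers, positive in case (K), and integers $(m_j)_{j\in J}$, of sum zero in case (N). Consider
\[
R=E^{\alpha-1}\prod_{j\in J}\big((E-E_j)^2-\theta_j\big),\qquad (E_j,\theta_j)\text{ near }(j^\alpha,0).
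\]
Put $\lambda=E^{1/\alpha}$. Away from small discs around the points $j^\alpha$, the curve is the $\lambda$-sphere with holes at $\pm j$ in case (K). In case (N) it consists of two spheres with holes at $j$, and we work on the first one.

Let $dk$ be the odd differential of the second kind, with principal part $d\lambda$ at infinity and zero periods around the holes. Let $dz$ be the regular differential with period $-2\pi\ii m_j$ around the hole at $j$. Both depend holomorphically on the parameters, even where some $\theta_j$ vanish. Normalize their primitives by $k=\lambda+O(1/\lambda)$ and $z=a+O(1/\lambda)$. When no $\theta_j$ vanishes, they define a lift exactly when $(z,k)$ is a fixed point of $G$ at each root of $R$, because the periods are generated by twice the integrals between Weierstrass points. In case (K) this condition holds automatically at $E=0$, where $k=0$ and $e^z=(-1)^{\sum m_j}$.

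Near $j^\alpha$ put $y_j^2=(E-E_j)^2-\theta_j$. An odd regular differential with period $2\pi\ii m$ can be written there as $m\,d\log(E-E_j+y_j)+d(y_j\chi)$, with $\chi$ holomorphic in $E$ and in the parameters. Hence, at the roots $E_j\pm\sqrt{\theta_j}$,
\[
k=k_j,\qquad e^{a-z}=(\pm\sqrt{\theta_j})^{m_j}g_j.
\]
Here $k_j$ and $g_j$ are holomorphic functions of the parameters, independent of $T$. Moreover $g_j$ is invertible, and $k_j=E_j^{1/\alpha}$ when all the $\theta$'s vanish. The equations are therefore
\begin{equation}\label{gap}
k_j=j,\qquad \theta_j^{m_j}g_j^2=e^{2a-2jT}\qquad(j\in J).
\end{equation}
They also hold for a lift with $\theta_j=0$, in which case $m_j=0$ and $\theta_j^{m_j}$ is read as $1$. As $T\to\infty$, solutions tending to the base point can exist only if
\[
m_j>0\ \text{ for }j\ge1,\qquad m_j<0\ \text{ for }j\le0.
\]
When this holds, the functions $k_j$ and $\theta_jg_j^{2/m_j}$ are local coordinates. So there are exactly $\prod|m_j|$ solutions, and all their $\theta_j$ are non-zero.

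If $m_j$ is odd, the two roots near $j^\alpha$ lie over $jT$ and $jT+\pi\ii$, one over each. If $m_j$ is even they lie over the same point, and each point occurs for half of the $|m_j|$ choices. Letting $T\to\infty$ in the residue of $k\,dz$ gives $n=\sum jm_j$. The zeros of $dz$ tend to those of its limit, which has poles at the nodes, so they stay in the region where $dk\to d\lambda$. Thus all these solutions are regular. Since
\[
\psi_j(t)=1+\sum_{m\text{ odd}}m\,xx'\,t^m+\sum_{m\text{ even}}\frac m2(x^2+x'^2)\,t^m,
\]
their generating series are $A_0-x_0$ and $B-1$.

(2) \emph{There are no other points for large $T$.} Take points of $\cM^{1,0}(n,\gamma)$ with $T\to\infty$; we pass to subsequences freely. Choose $E$ so that $R(0)=0$ and $k\sim E^{1/\alpha}$ at infinity. Let $M\ge1$ be the least number such that the roots of $R$ lie in the unit disc of the coordinate $E'=E/M^\alpha$. They tend to a finite set $\Sigma\ni0$, and the curves tend to a double cover $\Gamma^*$ of $\PP^1\setminus\Sigma$. As $\|dz\|^2_{L^2}=O(T)$, we have $dz/T\to0$ locally uniformly on $\Gamma^*$.

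Let $M'$ be the maximum of $|u|$ over $|E'|\le2$. Integrating $E'^{-1/\alpha}dk$ over $|E'|=3/2$ gives $M=O(M')$. The harmonic functions $u/M'$ converge over $\{|E'|<2\}\setminus\Sigma$ to a bounded odd holomorphic function $K$. Since $dk$ is $dE'/y$ times a polynomial of bounded degree, the convergence extends to the whole affine part of $\Gamma^*$. Thus $K^2$ is a non-zero polynomial in $E'$ of degree at most $2/\alpha$, and it is constant if $M/M'\to0$.

The function $u\,dz/dE'$ is locally bounded and vanishes at infinity. So it is the Cauchy transform of its $\bar\partial$-derivative, whose mass is bounded by \textbf{4.1.} It is therefore bounded in $L^1_{loc}$. Looking at a disc where $K\ne0$, we see that $M'dz$ is $dE'/y$ times a polynomial with bounded coefficients. In particular $dz$ is locally bounded on $\Gamma^*$. In case (N) this forces $\Gamma^*$ to be disconnected, because the distance from $2a$ to $L$ tends to infinity; so $K$ itself is a polynomial, of degree at most one. In both cases $K$ has at most one zero in the $E'$-plane.

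Suppose $M'\to\infty$. Then $dz\to0$, so its period on any fixed loop of $\Gamma^*$ is eventually zero. By \textbf{3.1.}, $K$ vanishes on $\Sigma$. Hence $\Sigma=\{0\}$ and eventually $M=1$. But then $K^2$ is a non-zero constant, a contradiction.

So $M'$ and $M$ are bounded, and we return to the coordinate $E$. The periods of $dz$ on $\Gamma^*$ are bounded, hence lie in $2\pi\ii\Z$. Thus $k$ is single valued there, and after a bounded translation of $E$ it tends to $\lambda$. The function $\sin\pi k$ is odd and holomorphic on $G$. So $\sin^2\pi k$ is an entire function of $E$, divisible by $R$, and it tends to $\sin^2\pi\lambda$. At most two roots of $R$ can therefore tend to each $j^\alpha$, at most one to $0$ in case (K), and none to any other point. The parity of these numbers is prescribed by $\Gamma^*$, which is $\lambda^2=E$ in case (K) and is trivial in case (N). As the periods $m_j$ are bounded, our points are among those of step (1).

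Finally, regularity of all points is a Zariski open condition on $\mathcal T$, by finiteness. The last assertion follows from \textbf{2.6.}(2). $\blacksquare$

\section{The covers with large polar part as nodal curves of a reducible surface}

\hd{5.1.} Let $\delta\ge1$. We work modulo a fixed power of $q$, and take $X$ general. The last part of \textbf{4.2.} then holds for $(X,\omega_0)$, and for $(X,a')$ with all but finitely many $a'$.

A \emph{tail over $\omega_i$} is either the fibre of $S$ over $\omega_i$, or the translate by $r_i$ of a curve counted in \textbf{4.2.}, case (K). A \emph{tail over $\pm a'$} is either the union of the two fibres, or a curve counted in case (N) for $a=a'$. The generating series of the tails are $A_i$ and $B$ respectively.

A \emph{core} with polar part $b$ is a point of some $\cH^\rho(n,\gamma)$ at which $P$ divides $\Phi_b$. Its curve is mapped to $X\times\PP^1$ by $(\pi,K)$, where $K\,dz=\frac12\Phi_b\,dE$. Put
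\begin{equation}\label{He}
H_e=e!\sum_{n,\ \gamma^{(1)}=w+2e+2}\deg\cH^\rho(n,\gamma)_{\rm red}\;x^\gamma q^n\qquad(e\geq0).
\end{equation}
As $\gamma_i\le n$, each power of $q$ occurs in only finitely many $H_e$.

\hd{Lemma 5.2.} \emph{For general $b$ there are $\binom{\delta-1}e\,e!\,\deg\cH_{\rm red}$ cores in $\cH$. Each is smooth, its affine part is immersed, and the zeros of $K$ are simple. They are the finite Weierstrass points and $\delta-1-e$ conjugate pairs lying over general points of $X$.}

\hd{Proof.} If $\delta\le e$ there is no core. Otherwise let $\overline\cH$ be the closure of $\cH_{\rm red}$ in $\mathbb A$. Since $b\mapsto\Phi_b$ is unitriangular, the equation $\Phi_b=PQ$ identifies the incidence scheme in $\overline\cH\times\cB_\delta$ with $\overline\cH\times\{Q:\deg Q=\delta-1-e\}$. This is reduced of pure dimension $\delta$. So its general fibre over $\cB_\delta$ is finite and reduced, and avoids any given nowhere dense closed subset. As $K$ is proportional to $yQ$, the stated properties follow from \textbf{2.3.} and \textbf{3.4.}

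The equations $[\widetilde\Phi]=0$ have degrees $\delta-1,\dots,\delta-e$. They have no solution with $\epsilon=0$ in the closure of $\cH'$, by \textbf{3.3.} with $t_j$ tending to $0$ fast enough. B\'ezout's theorem gives the number. $\blacksquare$

\hd{Proposition 5.3.} \emph{For $\delta\geq1$ prime to $\rho$,}
\begin{equation}\label{main}
\sum_{n,\gamma}N^{\rho,\delta}(n,\gamma)\,x^\gamma q^n=\sum_{e\ge0}\binom{\delta-1}{e}H_e(\bA)\,B^{\delta-1-e}.
\end{equation}

\hd{Proof.} Fix a general $b$. By \textbf{5.2.}, the right-hand side counts the nodal curves $C$ made of a core with one tail attached at each orbit of zeros of $K$. Here the degree of $C$ is its total degree over $X$, and its type is the sum of the types of the tails. We show that these curves correspond bijectively to the points of $\cM$ over $b/t$, for small $t\neq0$. That fibre is reduced by \textbf{3.5.}

Let $\mathcal S$ be the blow-up of $S\times\C$ along $C_o\times\{0\}$. Its fibre over $t=0$ is the union of $S$ and $X\times\PP^1$. The latter has fibre coordinate $K=tk$, and $\{K=0\}$ is glued to $C_o$.

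(1) \emph{Limits.} Follow a branch of solutions as $t\to0$. The roots stay bounded: otherwise $\epsilon\to0$, contradicting \textbf{3.3.} with scalars $t\epsilon^\delta$. So $f$ tends to a non-constant function, which defines a smooth cover $\Gamma_0\to X$. By (\ref{lift}), $tk$ and $tu$ tend to the function $K$ with $K\,dz=\frac12\Phi_b\,dE$. By the maximum principle $tu$ is bounded over bounded sets of the $E$-plane. Hence $K$ has no finite pole, and $\Gamma_0$ is a core.

Mark the Weierstrass points and the points at infinity. By the properness theorem of \cite{Li}, after a base change the family has a unique stable limit in an expansion of $\mathcal S_0$. This is a chain of levels, going down from $X\times\PP^1$ to $S$ through further copies of $X\times\PP^1$. No component is mapped into a double curve, and the points mapped to a double curve are nodes, with equal contact orders on both sides. The involution extends to the limit, and the quotient is a tree of rational curves. The fibre coordinates of the copies of $X\times\PP^1$ are limits of $k$ times powers of $t$, so they are odd.

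A component on which such a coordinate is constant is not invariant. It is therefore rational, and contracted. A non-contracted component in $S$ meets $C_o$. So every non-contracted component other than $\Gamma_0$ has a pole, where it is attached to a non-contracted component of the level above. As the quotient is a tree, it has only one orbit of poles, and the non-contracted components meet in no other way.

Consider the curve attached below an orbit of simple zeros, and suppose it lies in an intermediate level. Below a Weierstrass point it has degree one over $\PP^1$. Below a pair over $\pm a'$, the square of its fibre coordinate is a quadratic polynomial on the quotient line. In both cases its components are rational, so it consists of one or two fibres, since $a'\neq-a'$. These carry no marked point, and a level made of such fibres is unstable. Thus the curves attached to $\Gamma_0$ lie in $S$, and they are tails.

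A maximal contracted subtree of the quotient meets the rest at one point, so it carries at least two marked Weierstrass points. It is therefore mapped to a fixed point off the double curves, that is, to some $r_i$. By \textbf{4.2.} it is attached at a Weierstrass point of a tail, where the tail is immersed. The square of a suitable linear coordinate centred at $r_i$ then has a simple zero on the quotient of the tail. By the argument principle, the corresponding disc of a nearby quotient contains only one branch point. So there is no contracted subtree, and the limit is one of the curves $C$.

(2) \emph{Smoothing.} Conversely, fix such a curve $C$. At a point at infinity take the local parameter $\lambda$ with $v=\lambda^{-1}$ or $\lambda^{-2}$. Then $z$ is a fixed function of $\lambda$, and the formula
\[
tk\,dz=\tfrac12b(v)\,dv+F\,dv/v
\]
maps the space of triples $(\lambda,F,t)$ to $\mathcal S$, by a local isomorphism for small $\lambda\ne0$. Condition (\ref{polar}) for $b/t$ says that the curve is a holomorphic graph $F=F(\lambda)$. In this chart $dK\wedge dz=dF\wedge dv/v$ has a simple pole along $\lambda=0$.

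Away from infinity, $C\to\mathcal S$ is a local embedding. Gluing these charts to neighbourhoods in $\mathcal S$, we embed $C$ in a smooth threefold $\mathcal V$ with an involution. The solutions close to $C$ are the invariant compact curves of $\mathcal V$ close to $C$ with $t\neq0$. Indeed such a curve is smooth, since $t=K\cdot k^{-1}$ at the nodes; its quotient is rational; and it has the degree and type of $C$.

The differential of $t$ gives an exact sequence $0\to\mathcal N\to\mathcal N_{C/\mathcal V}\to O_C\to0$. The line bundle $\mathcal N$ restricts on each component to its normal bundle in the surface containing it. Contracting with $dK\wedge dz$ on the core, and with $dk\wedge dz$ on a tail $\Theta$, we get equivariant isomorphisms
\[
\mathcal N|_{\Gamma_0}\simeq\Omega^1_{\Gamma_0}(\text{points at infinity}),\qquad
\mathcal N|_\Theta(-\text{nodes})\simeq\Omega^1_\Theta(\text{nodes}).
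\]
Each of these has invariant direct image $\Omega^1_{\PP^1}(\infty)=O_{\PP^1}(-1)$. Hence the invariant cohomology of $\mathcal N$ vanishes, and so does the invariant part of $H^1(O_C)$. The invariant deformations of $C$ are therefore unobstructed, and form a smooth curve with local coordinate $t$. There is exactly one for each small $t$. $\blacksquare$

\hd{Remark 5.4.} The reducible curves $F_j^\perp$ in the proof of \cite{T1}, 6.8, are prototypes of these limits. They correspond to the core $X$, hence to the term $qA_1A_2A_3B^{d-2}$.

\section{On the number of hyperelliptic $d$-osculating covers}

\hd{6.1.} It remains to compute the series (\ref{He}). We first express them through the covers without free critical points, by a degeneration of the kind used in \cite{Ga} for relative stable maps and in \cite{CMSZ} for strata of differentials. Let $M_\sigma=\sum\#\cH^\sigma(n,\gamma)\,x^\gamma q^n$, the sum being over the pairs $(n,\gamma)$ with $e=0$. Put
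\[
\Lambda=t^2+x_0t+\sum_{\sigma\ge1}M_\sigma t^{-\sigma}\ \text{ in case (K)},\qquad
\Lambda=t+\sum_{\sigma\ge1}M_\sigma t^{-\sigma}\ \text{ in case (N)}.
\]

\hd{Proposition 6.2.} \emph{For every $\rho\geq1$ we have $H_e=\frac1{e+1}[t^{-\rho}]\Lambda^{e+1}$. For every $\nu\geq0$, the series $[t^0]\Lambda^\nu$ is the same in cases} (K) \emph{and} (N).

\hd{Proof.} For $\rho\ge0$ and small $s\ne0$, define a reduced variety $Y_s\subset\mathbb A$ as in \textbf{2.2.}, omitting condition (3) and asking that $P_i$ be proportional to $P_1+s(c_1-c_i)D$ when $c_i\neq\infty$. Put $\phi=P_1/D$. As in \textbf{2.3.}, $Y_s$ has pure dimension $\nu=\frac12(\gamma^{(1)}-w)$. If $\rho\geq1$, its parameters are $\nu-1$ free critical values and the translations of $E$. If $\rho=0$, they are $\nu-2$ free critical values and the affine changes of $E$.

For $\rho\geq1$, $Y_s$ is a dilate of the cylinder of translates of $\cH_{\rm red}$, and has the same degree. For $\rho=0$ it is the cone of all covers sending infinity to the point $\xi=c_1+1/s$ of $X/\pm1$. The degree of this cone is the same for all but finitely many points of $X/\pm1$, hence the same in cases (K) and (N). So both assertions follow from
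\begin{equation}\label{Y}
\nu!\sum_{n,\ \gamma^{(1)}=w+2\nu}\deg Y_s\;x^\gamma q^n=[t^{-\rho}]\Lambda^\nu\qquad(\nu\geq1).
\end{equation}
We prove this by computing the limit cycle $Y_0$. It has the same degree as $Y_s$, being a cone at infinity or a limit of cones.

Take a general point of a component $Z$ of $Y_0$. Let $\phi_0$ be the reduced fraction $P_1/D$ at that point, and $\Sigma$ the set of common roots of $P_1$ and $D$. The pair $(\phi_0,\Sigma)$ determines the point up to finitely many choices. Nearby functions $\phi\in Y_s$ are close to $\phi_0$ away from $\Sigma$, and have a zero and a pole near each point of $\Sigma$.

The function $\phi_0$ is not constant. Otherwise $\rho=0$ and $\phi_0=1$. The component of $\{|\phi-1|<\frac12\}$ containing $\infty$ would have at least $\#\Sigma$ boundary curves, hence at least $2\#\Sigma-2$ free critical points by Riemann--Hurwitz. This would give $\dim Z\le\#\Sigma\le\nu/2$.

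If a small disc around $\phi_0(E_1)$ contains at most one critical value of $\phi$, then the components of its preimage are discs, and so $E_1\notin\Sigma$. Hence $\phi_0(\Sigma)$, like the set of critical values of $\phi_0$, consists of limits of critical values of $\phi$. Since $\dim Z=\nu$, Riemann's existence theorem shows that the limits of the free critical values are in general position. The same remark then gives $\Sigma\subset\phi_0^{-1}(0)$. Counting dimensions again, all those limits are critical values of $\phi_0$. Therefore
\[
\phi_0=\frac{\prod_{j=1}^l(E-E_j)^{\sigma_j}}{UW^2},
\]
and $\phi$ has no free critical point near the $E_j$. In case (K), $U$ and $W$ are the parts of $U_0$ and $W_0$ prime to $P_1$. In case (N), $W=1$.

Let $\Delta$ be a small disc around $0$. The component of $\phi^{-1}(\PP^1\setminus\Delta)$ containing $\infty$ is the complement of $l$ discs. Cap the $j$-th disc with a cyclic cover of $\PP^1\setminus\Delta$ of degree $\sigma_j$, branched at $\infty$. We get a rational function with a marked pole of order $\sigma_j$ and no free critical point. The $\sigma_j$ ways of gluing it back correspond to the $\sigma_j$ normalizations of its coordinate. So the $j$-th disc, with its gluing, amounts to a point of some $\cH^{\sigma_j}(n_j,\gamma^j)$ with $e=0$.

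Conversely, any such points can be glued to $\phi_0^{-1}(\PP^1\setminus\Delta)$. This gives an element of $Y_s$, unique up to a change of $E$, with the same free critical values as $\phi_0$. As $s\to0$ the gluing annuli become infinitely long, so $\phi$ tends to $\phi_0$ and the roots in the $j$-th disc tend to $E_j$. The free critical values and the changes of $E$ give local coordinates on $Z$ and on $Y_s$. Hence $Z$ has multiplicity $\prod_j\#\cH^{\sigma_j}(n_j,\gamma^j)$ in $Y_0$.

Finally, $Z$ is the image of the affine space of all $(E_1,\dots,E_l,U,W)$ under a finite weighted homogeneous map. That space has weighted degree $1/\big((\deg U)!\,(\deg W)!\big)$. The degree of the map is the number of permutations preserving the triples $(\sigma_j,n_j,\gamma^j)$. We have
\[
l+\deg U+\deg W=\nu,\qquad \sum\sigma_j-\deg U-2\deg W=\rho,\qquad n=\sum n_j,
\]
and $\gamma=\sum\gamma^j$, with $\deg U$ added to $\gamma_0$ in case (K). Summing over $Z$, the multinomial theorem gives (\ref{Y}). $\blacksquare$

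\medskip
Let $C_\rho=1$ in case (N). In case (K), let $C_\rho$ be the polynomial in $x_0$ such that $C_\rho(t+t^{-1})=t^\rho+t^{-\rho}$. The series $A_i/\sqrt B$ are congruent to $x_i$ modulo $q$, so substituting them for the $x_i$ is an automorphism of $\mathbb Q[x_0,\dots,x_3][[q]]$.

\hd{Theorem 6.3.} \emph{Let $\rho,\delta\geq1$ be coprime, and let $\bA,B$ be the series} (\ref{AB}). \emph{Write, in the unique possible way,}
\begin{equation}\label{cheb}
\frac{(-1)^\rho}{\rho}\,C_\rho\,B^{-w/2}=\sum_{e\in\Z}(-1)^eH_e\big(\bA/\sqrt B\big),
\end{equation}
\emph{where $H_e$ is a form of degree $w+2e+2$ with coefficients in $\mathbb Q[[q]]$. Then, in both cases} (K) \emph{and} (N), \emph{for every $(X,a)$ and every $(n,\gamma)$:}
\begin{enumerate}
\item \emph{$\cM^{\rho,\delta}(n,\gamma)$ is a reduced local complete intersection, finite and flat over $\C^*\times\C^{\delta-1}$;}
\item \emph{its general fibre consists of smooth covers;}
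\item \emph{its degree is the coefficient of $x^\gamma q^n$ in}
\[
\sum_{e=0}^{\delta-1}\binom{\delta-1}{e}H_e(\bA)\,B^{\delta-1-e}.
\]
\end{enumerate}

\hd{Corollary 6.4.} \emph{Let $\rho<2d-1$ be odd and prime to $2d-1$, and let $d\le g=\frac12(\gamma^{(1)}-1)$. Let $N$ be the above coefficient in case} (K), \emph{with $\delta=d-\frac12(\rho+1)$. For every $X$, the space $MH_X(n,d,\rho,1,\gamma)$ is non-empty if and only if $N\ne0$. It then has dimension $\delta$, and a general polar part is attained by exactly $N$ of its members, all smooth of genus $g$.}

\emph{For the KdV equation itself $(d=2$, $\rho=1)$, the sum of the numbers $N$ over all types of genus $g$ is the coefficient of $x^{g-1}q^n$ in}
\[
\sum_{j\ge1}\frac{q^j}{(1-q^j)^2}\ \cdot\ \prod_{j\ge1}\Big(1+\frac{x\,q^j}{(1-q^j)^2}\Big)^3.
\]

\hd{Proof of Theorem 6.3.} By \textbf{3.5.} and \textbf{5.3.}, it suffices to show that the series (\ref{He}) satisfy (\ref{cheb}), for a suitable choice of the $H_e$ with $e<0$.

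Take first $\rho=1$. Each coefficient of the left-hand side of (\ref{main}) is a polynomial in $\delta\geq0$, by \textbf{3.6.} So is each coefficient of the right-hand side, because $B\equiv1$ modulo $q$. Hence (\ref{main}) holds for $\delta=0$ as well, and \textbf{4.2.} gives
\begin{equation}\label{zero}
\sum_{e\ge0}(-1)^eH_e(\bA)B^{-e-1}=
\begin{cases}A_0-x_0&\text{in case (K)},\\ B-1&\text{in case (N)}.\end{cases}
\end{equation}

For general $\rho$, work modulo a power of $q$. The equation $\Lambda(t)=\lambda$ has $\alpha$ solutions which are Laurent series in $\lambda^{-1/\alpha}$ with a simple pole. Call them $t_1,t_2$ in case (K), and $t_0$ in case (N). Let $p_\rho(x,\lambda)$ be the sum of their $\rho$-th powers. Changing variables in formal residues gives, for $\nu\geq1$,
\[
[\lambda^{-\nu}]\,p_\rho=-\frac\rho\nu\,[t^{-\rho}]\Lambda^\nu,\qquad\text{and}\qquad
\frac{\partial}{\partial\lambda}\log\prod_it_i=\sum_{\nu\ge0}\lambda^{-\nu-1}[t^0]\Lambda^\nu.
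\]
By \textbf{6.2.}, and a comparison of leading terms, it follows that
\[
p_\rho=-\rho\sum_{e\in\Z}H_e\,\lambda^{-e-1},\qquad t_1t_2=-t_0.
\]
The first formula defines the $H_e$ with $e<0$. They have the required degrees, since $\Lambda$ is homogeneous of degree $2$ when $\deg x_i=1$ and $\deg t=2/\alpha$.

All these symmetric functions are Laurent polynomials in $\lambda$ modulo our power of $q$. So we may substitute $x=\bA$ and $\lambda=-B$. The polynomial part of $t_0$ is $\lambda$, and that of $t_1+t_2$ is $-x_0$. By (\ref{zero}), the substitution gives
\[
t_0\mapsto-B+(B-1)=-1,\qquad t_1+t_2\mapsto-A_0+(A_0-x_0)=-x_0,\qquad t_1t_2\mapsto1.
\]
Newton's formulas now yield $p_\rho(\bA,-B)=(-1)^\rho C_\rho$ in both cases. Dividing by $\rho B^{w/2}$, we obtain (\ref{cheb}). $\blacksquare$

\hd{Proof of Corollary 6.4.} The degree of $\Gamma$ over its image in $S$ divides $\rho$ and $2d-1$ (\cite{T1}, 5.4), so it is one. A non-trivial change of $E$ by a $\rho$-th root of unity changes $b$, so distinct points of a fibre of $\cM$ are distinct covers. By \textbf{2.6.}, each member of $MH_X(n,d,\rho,1,\gamma)$ lies in one of the finitely many schemes $\cM^{\rho,\delta}(n,\cdot)$, and gives a point of $\cM^{\rho,\delta}(n,\gamma)$. Over a general $b$ the two notions of type agree, by \textbf{3.5.} The first assertions now follow from the theorem.

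For $d=2$ and $\rho=1$ the generating series is $H_0(\bA)$, and by (\ref{inv}) $H_0$ is the cubic part of $A_0$. When all $x_i$ equal $\sqrt x$, each $A_i$ equals $\sqrt x\prod_j\big(1+xq^j/(1-q^j)^2\big)$. This gives the last formula. $\blacksquare$

\hd{Remark 6.5.}
\begin{enumerate}
\item The hypothesis $\gcd(\rho,\delta)=1$ cannot be dropped from \textbf{6.3.}(1). Suppose $m=\gcd(\rho,\delta)>1$. Substituting an arbitrary polynomial $E^m+O(E^{m-2})$ for $E$ in a point of $\cM^{\rho/m,\delta/m}(n,\gamma)$ produces an $(m-1)$-dimensional family inside one fibre of $\cM^{\rho,\delta}(mn,m\gamma)$.
\item The product whose cube appears in \textbf{6.4.} generates MacMahon's divisor sums \cite{AR}. These also occur in Rose's count of hyperelliptic curves on abelian surfaces \cite{Ro}.
\item We have not determined the irreducible components of $\cM$, and we have not treated the sine-Gordon case of \cite{T1}.
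\end{enumerate}

\end{document}
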